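\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Genus $2$ Shimura curves, coverings and real points]
{Genus $2$ Shimura curves through \'etale coverings and real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of the theorem of Gonz\'alez and Rotger that
determines the equations of the Shimura curves $X_D$ of genus $2$ and the
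kernel of Ribet's isogeny $J_0(D)^{new}\to\Jac(X_D)$. Among the bielliptic
curves whose Jacobian lies in the right isogeny class, $X_D$ is singled out by
having a certain cyclic \'etale covering and no real points. The proof uses
neither $p$-adic uniformization nor CM points, and it computes no periods.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be a maximal order in an indefinite rational quaternion algebra of
discriminant $D>1$, and let $X_D/\Q$ be the Shimura curve that classifies
abelian surfaces with an action of $\cO$. By a theorem of Ribet \cite{Ri},
its Jacobian is isogenous to the new quotient $J_0(D)^{new}$ of $J_0(D)$.
This determines neither the curve nor the isogeny.

For the curves of genus $2$, Kurihara \cite{Kur} proposed equations and Ogg
\cite{Ogg3} predicted the kernel of the isogeny. Both questions were settled
by Gonz\'alez and Rotger in \cite[Theorem 3.1]{GoRo}. Their proof takes the
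isomorphism classes of the two elliptic quotients of $X_D$ from Roberts'
thesis \cite{Rob}, and recovers the curve by solving a polynomial system. It
then identifies $J_0(D)^{new}$, and the order of a cuspidal divisor in it, by
computing period lattices and integrals of newforms.

Later methods reach many more curves and need correspondingly heavier tools.
Those of \cite{Mo}, \cite{GoMo} and \cite{PaSa} rest on the
\v{C}erednik--Drinfeld uniformization, which is also the usual way to locate
an elliptic quotient in its isogeny class. That of \cite{GuYa} rests on
Borcherds forms and their values at CM points. For Ribet's isogeny in higher
genus we refer to \cite{GoMo}, \cite{Yoo} and \cite{KlPa}.

In this note we prove the whole of \cite[Theorem 3.1]{GoRo} by a more
elementary route. Like Gonz\'alez and Rotger, we start from Ribet's theorem
and Cremona's tables, which give the elliptic quotients up to isogeny. One
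quotient is then determined by the Shimura covering of Jordan \cite{Jo} and
Skorobogatov \cite{Sk}. The other is determined by Shimura's theorem that
$X_D(\R)=\emptyset$, because replacing it by a $3$-isogenous curve would
create a real point. On the modular side, one Atkin--Lehner quotient of
$X_0(D)$ replaces all the period computations. The only calculation left is
to evaluate the invariants $c_4$, $c_6$ of twelve cubics, which can be done by
hand.

Section 2 contains two general facts on bielliptic curves, and Section 3 the
theorem and its proof. The Atkin--Lehner quotients of Shimura curves, which
are the subject of a separate theorem in \cite{GoRo}, are not considered here.

\section{Bielliptic curves and their elliptic quotients}

Varieties, morphisms and Galois modules are over $\Q$ unless we say otherwise.

Let $u$ be an involution of a curve $C$ of even genus. Put $J=\Jac(C)$ and
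$J^{\pm}=(1\pm u)J$. We shall use the following standard fact (cf.\
\cite{Mu}):
\begin{equation}\label{prym}
J^+\simeq\Jac(C/\langle u\rangle),\qquad J^+\cap J^-=J^+[2].
\end{equation}
Indeed, the quotient map $\pi$ is ramified by the Riemann--Hurwitz formula, so
$\pi^*$ is injective, with image $J^+$. Dually, $\ker\pi_*$ is connected and
hence equal to $J^-$. Now (\ref{prym}) follows from $\pi_*\pi^*=2$.

For a separable cubic $f=at^3+bt^2+ct+d\in\Q[t]$ with $ad\neq0$, we write
$$
f^*(t)=t^3f(1/t),\qquad E_f:\ y^2=f(t),\qquad H_f:\ y^2=f(x^2).
$$
The curve $H_f\simeq H_{f^*}$ has genus two. Its quotients by the involutions
$(-x,y)$ and $(-x,-y)$ are $E_f$ and $E_{f^*}$, through the maps $(x^2,y)$ and
$(1/x^2,y/x^3)$. The substitution $X=9at+3b$, $Y=27ay$ takes $E_f$ to
$Y^2=X^3-27c_4X-54c_6$, where
\begin{equation}\label{inv}
c_4=b^2-3ac,\qquad c_6=-b^3+\tfrac92\,abc-\tfrac{27}2\,a^2d.
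\end{equation}

We say that an elliptic curve $E$ is {\em of type $S$} if it has negative
discriminant and no rational point of order $2$. The Galois group then
permutes the three points of order $2$ through the full symmetric group. Hence
the Galois module $E[2]$ is simple and has no nontrivial automorphism. In
particular, {\em for any elliptic curve $E'$ there is at most one isomorphism
$E[2]\to E'[2]$}. When there is one, $E'$ is also of type $S$, and we write
$E*E'$ for the quotient of $E\times E'$ by its graph.

\begin{prop}\label{glue}
\begin{enumerate}
\item[(a)] Every genus two curve with a nonhyperelliptic involution is
isomorphic to some $H_f$.
\item[(b)] If $E_f$ is of type $S$, then $\Jac(H_f)\simeq E_f*E_{f^*}$.
\item[(c)] If $E_f$ is of type $S$, $E_g\simeq E_f$ and
$E_{g^*}\simeq E_{f^*}$, then $H_g\simeq H_f$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof.}
(a) The quotient by the involution $u$ has genus one, so there are nonzero
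regular differentials $\eta_\pm$ with $u^*\eta_\pm=\pm\eta_\pm$. The function
$x=\eta_+/\eta_-$ has degree two and gives a model $y^2=F(x)$, with $F$
squarefree of degree $5$ or $6$. Since $\eta_-$ and $x\eta_-$ are regular,
$\eta_-$ is a constant multiple of $dx/y$. Thus $u^*x=-x$ and $u^*y=y$, and $F$
is even.

(b) The two involutions of $H_f$ induce opposite endomorphisms of its
Jacobian. By (\ref{prym}), the curves $E_f$ and $E_{f^*}$ embed in it and meet
exactly in their $2$-torsion.

(c) The isomorphisms $E_f\to E_g$ and $E_{f^*}\to E_{g^*}$ have the form
$(\alpha(t),\mu y)$ and $(\beta(t),\nu y)$, with $\alpha,\beta$ affine and
$\mu,\nu\in\Q^\times$. The M\"obius transformations $\alpha(t)$ and
$1/\beta(1/t)$ both induce Galois equivariant bijections from the roots of $f$
to those of $g$. There is only one such bijection, so they agree at three
points and are equal. The second one fixes $0$, whence $\alpha(t)=\lambda t$
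and $\beta(t)=t/\lambda$. Comparing the identities
$$
g(\lambda t)=\mu^2f(t),\qquad g^*(t/\lambda)=\nu^2f^*(t),
$$
we find $\lambda^3=(\mu/\nu)^2$. Hence $\lambda=r^2$ with $r\in\Q$, and
$(x,y)\mapsto(rx,\mu y)$ is an isomorphism $H_f\to H_g$. $\Box$

\begin{remark}
Parts (a) and (b) are classical. Part (c) is a form of the uniqueness of the
curve obtained by gluing two elliptic curves along their $2$-torsion; compare
\cite{HoLePo}, \cite[\S2]{GoRo} and, for the use of M\"obius transformations,
\cite[\S3]{BrDo}.
\end{remark}

\begin{prop}\label{real}
Assume that $E_f$ is of type $S$, that $E_{g^*}\simeq E_{f^*}$, and that there
is an isogeny $\phi:E_g\to E_f$ of degree $3$. Then $H_f$ or $H_g$ has a real
point.
\end{prop}

\noindent{\bf Proof.}
Write an elliptic curve of negative discriminant as $y^2=h(X)$, where $h$ is a
real cubic with positive leading coefficient. Let $T$ denote its point of
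order $2$ with $\im X>0$, and $\overline T$ the conjugate point. Two such
coordinates $X$ differ by an increasing real affine map, so $T$ does not
depend on the model.

Suppose that neither curve has a real point. Then the coefficients $a$ and $d$
of $f$ are negative, and we may take $X=-t$ on both $E_f$ and $E_{f^*}$. The
isomorphism $E_f[2]\to E_{f^*}[2]$ is $(t,0)\mapsto(1/t,0)$, so it sends $T$
to $\overline T$. The same holds for $g$. Therefore the composition
$$
E_g[2]\longrightarrow E_{g^*}[2]\simeq E_{f^*}[2]\longrightarrow E_f[2]
$$
sends $T$ to $T$. By uniqueness it is the restriction of $\phi$, and so
$\phi(T)=T$.

On the other hand, we can write $\phi$ as the natural map
$\C/\Lambda'\to\C/\Lambda$, where $\Lambda'\subset\Lambda$ has index $3$ and
both real structures are given by conjugation on $\C$. As the discriminants
are negative,
$$
\Lambda=\Z\omega+\Z\overline\omega,\qquad
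\Lambda'=\Z\omega'+\Z\overline{\omega'},
$$
with $\omega,\omega'$ in the open first quadrant. The number
$\wp_\Lambda(\omega/2)$ is not real, since it differs from its conjugate
$\wp_\Lambda(\overline\omega/2)$. By continuity, the sign of its imaginary
part is the same for all $\omega$ in the quadrant. Thus $\omega/2$ and
$\omega'/2$ either both represent $T$ or both represent $\overline T$.

Put $\omega'=m\omega+n\overline\omega$. Taking real and imaginary parts gives
$m+n>0$ and $m-n>0$, and the product of these integers is the index $3$. Hence
$m=2$, $n=\pm1$ and $\omega'/2\equiv\overline\omega/2\pmod\Lambda$. This means
that $\phi(T)=\overline T$, a contradiction. $\Box$

\section{The three Shimura curves and Ribet's isogeny}

Let $\Gamma$ be the group of elements of $\cO$ of reduced norm $1$ and $\gH$
the upper half plane, so that $X_D(\C)=\Gamma\backslash\gH$ (cf.\
\cite{Sh1}). By $J_0(D)^{new}$ we mean the quotient of $J_0(D)$ by its old
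subvariety. We shall use the following known results.

\begin{enumerate}
\item[(R1)] The genus of $X_D$ is $1+\varphi(D)/12-e_4/4-e_3/3$, where
$e_k=\prod_{q\mid D}\bigl(1-(\frac{-k}{q})\bigr)$ and $q$ runs over primes
\cite[Theorem 39.4.20]{Vo}. If $D$ has $s$ prime factors, the Atkin--Lehner
involutions form a group $(\Z/2\Z)^s$ of automorphisms of $X_D$ over $\Q$
\cite{Ogg2}.

\item[(R2)] $X_D(\R)=\emptyset$ \cite{Sh2}.

\item[(R3)] $\Jac(X_D)$ and $J_0(D)^{new}$ are isogenous over $\Q$ \cite{Ri}.

\item[(R4)] For $p=13,19,29$, the curve $X_0(p)$ has genus $0,1,2$
respectively, and the involution $w_p$ acts as $-1$ on $J_0(p)$ (cf.\
\cite{Ogg1}).

\item[(R5)] Let $D=2p=26,38,58$, and put $\ell=7,5,5$ respectively. We read
the following in \cite[Tables 1 and 3]{Cre}. There are two newforms of level
$D$. They correspond to isogeny classes $A$ and $B$ of elliptic curves of type
$S$, with strong Weil curves $A_1$ and $B_1$.

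Any curve in $A$ other than $A_1$ is $3$-isogenous to $A_1$, and no curve in
$A$ has an $\ell$-isogeny. The group $B_1(\Q)$ has order $\ell$ and is the only
Galois stable subgroup of $B_1$ of that order. The class $B$ consists of $B_1$
and $B_2=B_1/B_1(\Q)$.

The Atkin--Lehner involutions $(w_2,w_p)$ of $X_0(D)$ act on $B_1$ as
$(-1,1)$. They act on $A_1$ as $(1,-1)$ if $D=26,38$, and as $(1,1)$ if
$D=58$. The discriminants of $J_0(19)$ and $38B_1$ are $-19^3$ and
$-2^5\cdot19$.
\end{enumerate}
The curves of (R5) whose equations we need are these:
$$
\begin{array}{|c|l|r|r|}
\hline
 & [a_1,a_2,a_3,a_4,a_6] & c_4 & c_6\\
\hline
26A_1 & [1,0,1,-5,-8] & 217 & 6371\\
26B_1 & [1,-1,1,-3,3] & 129 & -2241\\
26B_2 & [1,-1,1,-213,-1257] & 10209 & 1131759\\
\hline
38A_1 & [1,0,1,9,90] & -455 & -77293\\
38B_1 & [1,1,1,0,1] & 1 & -1025\\
38B_2 & [1,1,1,-70,-279] & 3361 & 215695\\
\hline
58A_1 & [1,-1,0,-1,1] & 57 & -621\\
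58B_1 & [1,1,1,5,9] & -239 & -6137\\
58B_2 & [1,1,1,-455,-3951] & 21841 & 3249703\\
\hline
\end{array}
$$

Observe that $\ell$ divides $p+1$ in each case. The next lemma is due to Jordan
\cite{Jo} and Skorobogatov \cite{Sk}, and Yoo \cite{Yoo} has used it to bound
the kernel of Ribet's isogeny from below. We include its short proof.

\begin{lema}\label{cover}
Let $p$ be a prime factor of $D$ and $\ell\geq5$ a prime factor of $p+1$. Then
$\Jac(X_D)$ contains a Galois submodule isomorphic to $\mu_\ell$.
\end{lema}

\noindent{\bf Proof.}
Let $\gp$ be the two-sided prime ideal of $\cO$ above $p$, so that
$k=\cO/\gp\simeq\F_{p^2}$. For an abelian surface $V$ with an action of $\cO$,
the kernel $V[\gp]$ is a line over $k$. Let $X'/\Q$ be the coarse moduli curve
of such surfaces together with a nonzero point of $V[\gp]$. The group
$k^\times$ acts on $X'$ by scaling the point, and this action is defined over
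$\Q$. Hence $G=k^\times/k^{\times\ell}\simeq\Z/\ell\Z$ acts over $\Q$ on
$Z=X'/k^{\times\ell}$, with quotient $X_D$.

Over $\C$ we have $V[\gp]=\gp^{-1}/\cO$. Therefore
$Z(\C)=\Gamma\backslash(\gH\times G)$, where $\Gamma$ acts on $G$ through the
reduction map $\chi:\Gamma\to k^\times\to G$. By strong approximation, the
image of $\Gamma$ in $k^\times$ is the subgroup of elements of norm $1$. Its
index $p-1$ is prime to $\ell$, so $\chi$ is onto and $Z(\C)$ is connected. The
stabilizers in $\Gamma$ of points of $\gH$ have order $2$, $4$ or $6$, so
$\chi$ kills them and $Z\to X_D$ is \'etale.

Thus $Z$ defines a nonzero Galois invariant element of
$$
H^1_{\text{\'et}}(X_{D,\overline\Q},\Z/\ell\Z)
=\Hom(\mu_\ell,\Jac(X_D)[\ell]),
$$
the equality being Kummer theory. $\Box$

\begin{teor}[Gonz\'alez--Rotger]\label{main}
The curve $X_D$ has genus two if and only if $D=26$, $38$ or $58$. For these
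discriminants the following hold.
\begin{enumerate}
\item[(i)] The curve $X_D$ has the following model over $\Q$:
$$
\begin{array}{|c|c|}
\hline
D & X_D\\
\hline
26 & y^2=-2x^6+19x^4-24x^2-169\\
38 & y^2=-19x^6-82x^4-59x^2-16\\
58 & 2y^2=-x^6-39x^4-431x^2-841\\
\hline
\end{array}
$$
\item[(ii)] Let the curve $C_D$ and the cuspidal divisor $c(D)$ be as in the
table below. Then $J_0(D)^{new}\simeq\Jac(C_D)$ over $\Q$, the class of $c(D)$
in $J_0(D)^{new}$ has order $\ell$, and there is an exact sequence over $\Q$
$$
0\to\langle c(D)\rangle\to J_0(D)^{new}\to\Jac(X_D)\to0.
$$
$$
\begin{array}{|c|c|c|c|}
\hline
D & C_D & c(D) & \ell\\
\hline
26 & y^2=13x^6+10x^4-3x^2-4 & (1/13)-(\infty) & 7\\
38 & y^2=x^6+2x^4+x^2+76 & (1/19)-(\infty) & 5\\
58 & y^2=x^6+6x^4-7x^2+16 & (1/29)-(\infty) & 5\\
\hline
\end{array}
$$
\end{enumerate}
\end{teor}

\noindent{\bf Proof.}
{\em Step 1: The discriminants.}

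By (R1), the genus is two if and only if $\varphi(D)-3e_4-4e_3=12$. If $D$ has
at least four prime factors, each term on the left is divisible by $8$. If $D$
is a product of two odd primes, then $e_3$ is even. Moreover $\varphi(D)$ and
$e_4$ are both $4$ modulo $8$ when the two primes are $3$ modulo $4$, and both
$0$ modulo $8$ otherwise. So the left side is again divisible by $8$.

Hence $D=2p$, with $p\geq13$, $e_4\in\{0,2\}$ and $e_3\in\{0,4\}$. This gives
$p-1\in\{12,18,28,34\}$, that is, $p=13,19,29$. These primes have
$(e_4,e_3)=(0,0)$, $(2,0)$, $(0,4)$ and do satisfy the equation.

\vskip0.3cm
{\em Step 2: The curves in the tables.}

Write each of the six equations as $y^2=f(x^2)$, dividing by $2$ in the case
of $X_{58}$. For the two equations with $D=38$, replace $f$ by $f^*$. Applying
(\ref{inv}) to $f$ and $f^*$ gives exactly the values $(c_4,c_6)$ listed after
(R5) for the following curves:
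$$
(E_f,E_{f^*})\simeq(A_1,B_2)\ \text{ in (i)},\qquad
(E_f,E_{f^*})\simeq(A_1,B_1)\ \text{ in (ii)}.
$$
For instance, $f=-2t^3+19t^2-24t-169$ has $c_4=361-144=217$ and
$c_6=-6859+4104+9126=6371$. By Proposition \ref{glue}(b), the Jacobians are
$A_1*B_2$ in (i) and $A_1*B_1$ in (ii).

The curves in (i) have no real points. Indeed, $f$ has a single real root
because $A_1$ has negative discriminant. Since $a,d<0$, this root is negative
and $f(t)<0$ for all $t\geq0$, and the points at infinity are not real.

\vskip0.3cm
{\em Step 3: The equation of $X_D$.}

One of the three Atkin--Lehner involutions of $X_D$ is not hyperelliptic, so
$X_D\simeq H_g$ for some cubic $g$. By (R3), after replacing $g$ by $g^*$ if
necessary, $E_g$ lies in the class $A$ and $E_{g^*}$ in the class $B$.

As $\ell$ is odd, $\Jac(X_D)[\ell]\simeq E_g[\ell]\times E_{g^*}[\ell]$. By
Lemma \ref{cover}, one of the two factors contains $\mu_\ell$. By (R5), neither
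$B_1$ nor any curve in $A$ does. Hence $E_{g^*}\simeq B_2$.

Let $H_f$ be the curve listed in (i). Neither $H_f$ nor $H_g$ has a real
point, by Step 2 and (R2). Proposition \ref{real} shows that $E_g$ is not
$3$-isogenous to $A_1$, and so $E_g\simeq A_1$. Now Proposition \ref{glue}(c)
gives $X_D\simeq H_f$, which is (i).

\vskip0.3cm
{\em Step 4: The new quotient of $J_0(D)$.}

Put $J=J_0(D)$. Dualizing the optimal quotient maps, we regard $A_1$ and $B_1$
as subvarieties of $J$; then $J_0(D)^{new}$ is the dual of $A_1+B_1$. We claim
that
\begin{equation}\label{meet}
A_1\cap B_1=A_1[2]=B_1[2].
\end{equation}
The genus $2+2\dim J_0(p)$ of $X_0(D)$ is even, so (\ref{prym}) applies to
$u=w_p$. Let $Y=X_0(D)/\langle w_p\rangle$. The old subvariety $J^{old}$ is
isogenous to $J_0(p)^2$ through the degeneracy maps, which commute with $w_p$.
Thus $J^{old}\subseteq J^-$ by (R4).

If $D=58$, then $\Jac(Y)\simeq J^+=A_1+B_1$ by (R5). So $Y$ has genus two, and
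(\ref{meet}) is (\ref{prym}) for the involution $w_2$ of $Y$.

If $D=26$ or $38$, then $J^+=B_1$ and $J^-=A_1+J^{old}$, and these meet in
$B_1[2]$. It suffices to see that the simple module $B_1[2]$ maps to zero in
$J^-/A_1$. For $D=26$ this quotient is trivial. For $D=38$ it is isogenous to
$J_0(19)^2$, so the composition factors of its $2$-torsion are those of
$J_0(19)[2]$. But $B_1[2]\not\simeq J_0(19)[2]$, because the ratio of the two
discriminants is not a square. This proves (\ref{meet}).

It follows that $A_1+B_1\simeq A_1*B_1\simeq\Jac(C_D)$. A Jacobian is
isomorphic to its dual, so $J_0(D)^{new}\simeq A_1*B_1\simeq\Jac(C_D)$.

\vskip0.3cm
{\em Step 5: The kernel of the isogeny.}

As in \cite{GoRo}, we use the isogeny $B_1\to B_2$ of degree $\ell$. It is an
isomorphism on $2$-torsion, so it induces an isogeny of degree $\ell$
$$
J_0(D)^{new}\simeq A_1*B_1\longrightarrow A_1*B_2\simeq\Jac(X_D),
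$$
whose kernel is the image of $\{0\}\times B_1(\Q)$. Since $A_1(\Q)[\ell]=0$,
this kernel is the whole group of rational $\ell$-torsion points of
$J_0(D)^{new}$. The cusps of $X_0(D)$ are rational, so it remains to show that
the class $\bar c$ of $c(D)$ in $J_0(D)^{new}$ has order $\ell$.

The involution $w_2$ exchanges the cusps $\infty$ and $1/p$, so it changes the
sign of $c(D)$. It acts trivially on $A_1$ and $A_1(\Q)[2]=0$, so $c(D)$ maps
to $0$ in $A_1$. Its image in $B_1(\Q)$ is killed by $\ell$. Thus $\ell\bar c$
is a rational point in the kernel of $J_0(D)^{new}\to A_1\times B_1$. By
(\ref{meet}) and duality this kernel is isomorphic to $A_1[2]$, and hence
$\ell\bar c=0$.

Finally, the map $J\to\Jac(Y)$ kills $J^-\supseteq J^{old}$, so it factors
through $J_0(D)^{new}$. Since $w_p(\infty)=1/2$, the cusps $\infty$ and $1/p$
have distinct images in $Y$. As $Y$ has positive genus, the difference of
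these images is not a principal divisor. Therefore $\bar c\neq0$. $\Box$

\begin{remark}
Step 4 and Proposition \ref{glue} also show that $C_{26}\simeq X_0(26)$ and
$C_{58}\simeq X_0(58)/\langle w_{29}\rangle$. Moreover, the degree $\ell$ of
the isogeny, which is Ogg's numerator of $(p+1)/12$, appears in the proof as
the degree of the covering $Z\to X_D$.
\end{remark}

\begin{remark}
Lemma \ref{cover} cannot be replaced by information on real points and on the
fields of definition of the fixed points of the bielliptic involutions. By
(\ref{inv}), the curve
$$
y^2=-2x^6-149x^4-24x^2-1
$$
has elliptic quotients $26A_2$ and $26B_1$, so its Jacobian is isogenous to
that of $X_{26}$. Like $X_{26}$, it has no real points, and the fixed points of
its two bielliptic involutions generate $\Q(\sqrt{-1})$ and $\Q(\sqrt{-2})$.
It is the covering of degree $7$ that tells the two curves apart.
\end{remark}

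\begin{thebibliography}{99}

\bibitem{BrDo} N. Bruin, K. Doerksen, The arithmetic of genus two curves with
$(4,4)$-split Jacobians, {\em Canad. J. Math.} {\bf 63} (2011);
arXiv:0902.3480.

\bibitem{Cre} J. E. Cremona, {\em Algorithms for modular elliptic curves},
2nd ed., Cambridge Univ. Press, 1997.

\bibitem{GoMo} J. Gonz\'alez, S. Molina, The kernel of Ribet's isogeny for
genus three Shimura curves, {\em J. Math. Soc. Japan} {\bf 68} (2016),
609--635.

\bibitem{GoRo} J. Gonz\'alez, V. Rotger, Equations of Shimura curves of genus
two, {\em Int. Math. Res. Not.} (2004), no.~14, 661--674; arXiv:math/0312434.

\bibitem{GuYa} J.-W. Guo, Y. Yang, Equations of hyperelliptic Shimura curves,
{\em Compos. Math.} {\bf 153} (2017), 1--40.

\bibitem{HoLePo} E. W. Howe, F. Lepr\'evost, B. Poonen, Large torsion
subgroups of split Jacobians of curves of genus two or three, {\em Forum
Math.} {\bf 12} (2000), 315--364.

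\bibitem{Jo} B. W. Jordan, {\em On the Diophantine arithmetic of Shimura
curves}, Ph.D. thesis, Harvard University, 1981.

\bibitem{KlPa} K. Klosin, M. Papikian, Galois extensions and a conjecture of
Ogg, {\em Proc. Amer. Math. Soc.} {\bf 148} (2020); arXiv:1812.05993.

\bibitem{Kur} A. Kurihara, On $p$-adic Poincar\'e series and Shimura curves,
{\em Internat. J. Math.} {\bf 5} (1994), 747--763.

\bibitem{Mo} S. Molina, Equations of hyperelliptic Shimura curves, {\em Proc.
Lond. Math. Soc.} {\bf 105} (2012); arXiv:1004.3675.

\bibitem{Mu} D. Mumford, Prym varieties I, in {\em Contributions to analysis},
Academic Press, 1974, 325--350.

\bibitem{Ogg1} A. P. Ogg, Hyperelliptic modular curves, {\em Bull. Soc. Math.
France} {\bf 102} (1974), 449--462.

\bibitem{Ogg2} A. P. Ogg, Real points on Shimura curves, in {\em Arithmetic
and geometry I}, Progr. Math. {\bf 35}, Birkh\"auser, 1983, 277--307.

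\bibitem{Ogg3} A. P. Ogg, Mauvaise r\'eduction des courbes de Shimura, in {\em
S\'eminaire de th\'eorie des nombres, Paris 1983--84}, Progr. Math. {\bf 59},
Birkh\"auser, 1985, 199--217.

\bibitem{PaSa} O. Padurariu, F. Saia, Shimura curve Atkin--Lehner quotients of
genus at most two, arXiv:2509.25368.

\bibitem{Ri} K. A. Ribet, Sur les vari\'et\'es ab\'eliennes \`a
multiplications r\'eelles, {\em C. R. Acad. Sci. Paris} {\bf 291} (1980),
A121--A123.

\bibitem{Rob} D. P. Roberts, {\em Shimura curves analogous to $X_0(N)$}, Ph.D.
thesis, Harvard University, 1989.

\bibitem{Sh1} G. Shimura, Construction of class fields and zeta functions of
algebraic curves, {\em Ann. of Math.} {\bf 85} (1967), 58--159.

\bibitem{Sh2} G. Shimura, On the real points of an arithmetic quotient of a
bounded symmetric domain, {\em Math. Ann.} {\bf 215} (1975), 135--164.

\bibitem{Sk} A. Skorobogatov, Shimura coverings of Shimura curves and the
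Manin obstruction, {\em Math. Res. Lett.} {\bf 12} (2005), 779--788.

\bibitem{Vo} J. Voight, {\em Quaternion algebras}, Grad. Texts in Math.
{\bf 288}, Springer, 2021.

\bibitem{Yoo} H. Yoo, Rational torsion points on Jacobians of Shimura curves,
{\em Bull. Lond. Math. Soc.} {\bf 48} (2016); arXiv:1502.07370.

\end{thebibliography}

\end{document}
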